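\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\begin{document}

\begin{flushleft}
{\Large \textbf{Equilibrium advantage of non-classical and entangled
states in two-player EPR games}}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}

Two-player games with classical types, actions and payoffs are studied in
an Einstein-Podolsky-Rosen (EPR) setting where each player may perform any
local measurement. We show that a state supports, in some game, a Nash
equilibrium of higher total payoff than all classical correlated equilibria
if and only if it is not diagonal in a product basis. This answers a
question of Wang, Scarpa and Winter. We then show that every entangled
two-qubit state, even one that violates no Bell inequality, outperforms in
the same sense all separable sources of any dimension. So does every
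entangled state of full operator Schmidt rank, and every entangled state
whatsoever after an arbitrarily weak admixture of separable noise. As an
example, we give symmetric games with payoffs in $[0,1]$ in which a
separable two-qubit state earns each player at least $1-1/N$, while no
classical correlated equilibrium earns more than $3/N$.

\section*{Introduction}

The quantum games of Meyer \cite{Meyer} and Eisert et al.\ \cite{Eisert}
give the players moves that the classical game lacks, and van Enk and Pike
\cite{EnkPike} objected that this amounts to playing a different classical
game. Chappell, Iqbal and Abbott \cite{CIA} responded with an EPR setting
in which each player only chooses between two measurement directions. For
the state
\begin{equation}
|\psi_\gamma\rangle=\cos\tfrac{\gamma}{2}\,|00\rangle
+\sin\tfrac{\gamma}{2}\,|11\rangle
\label{psi}
\end{equation}
they found how the Nash equilibria (NE) of a symmetric two-strategy game
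vary with $\gamma$, and obtained new NE in Prisoners' Dilemma. However, as
we note below, the statistics of their embedded game can also be produced
by a biased coin. It is therefore natural to ask when a quantum state
supports an NE that no simpler source can match.

Most of what is known concerns Bayesian games, in which each player has a
private type \cite{LaMura,CheonIqbal,BrunnerLinden,Pappa,Auletta,AMP}.
There, a violation of a Bell inequality can be turned into a higher
equilibrium payoff, and Banik et al.\ \cite{Banik} obtained such an
advantage for every pure entangled two-qubit state. Lowe \cite{Lowe} found
an advantage for a separable state when the measurements are restricted.
Recently Wang, Scarpa and Winter \cite{WSW} showed that, with no such
restriction, certain separable states constructed from Bell violations
outperform all classical correlated equilibria. They observe that only the
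states diagonal in a product basis are known to be useless, and leave the
remaining states as an open question. Their discovery also raises the
standard for a claim about entanglement: the state must now be compared
with all separable sources, and not just with classical ones.

In this paper we settle the comparison with classical sources for all
finite-dimensional states (Result 1). We settle the comparison with
separable sources for all two-qubit states and, up to arbitrarily weak
noise, for all finite-dimensional states (Result 2). We also show that the
gap between separable and classical sources can be nearly the whole range
of payoffs (Result 3). The game is held fixed when sources are compared,
and a rival source may have any dimension, so the objection of
Ref.~\cite{EnkPike} does not arise. The main tool is least-squares
estimation. A player who is paid for an accurate forecast will measure an
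observable that depends linearly on the quantity being forecast. In
equilibrium this linearity holds for every source, and it takes the place
of the trust in the detectors that an entanglement witness normally needs.

\subsection*{EPR setting with unrestricted measurements}

We use the model of Refs.~\cite{Auletta,WSW}. Alice and Bob receive types
$i\in I$ and $j\in J$, drawn uniformly and independently from finite sets.
A source gives them the two halves of a finite-dimensional state $\rho$,
which does not depend on the types. Each type has a finite set of actions.
Alice chooses her action $a$ by a measurement (POVM) $\{A_{a|i}\}$ and Bob
chooses $b$ by a measurement $\{B_{b|j}\}$, so that
\begin{equation}
P(a,b|i,j)=\Tr[\rho\,(A_{a|i}\otimes B_{b|j})].
\end{equation}
Their payoffs are $G(i,j,a,b)$ and $H(i,j,a,b)$, with expectations $\Pi_A$
and $\Pi_B$. The measurements form an NE if no type of either player can
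gain by using any other POVM. The \emph{welfare} is $\Pi_A+\Pi_B$. We always
restrict the local spaces to the supports of the reduced states $\rho_A$
and $\rho_B$, which are then invertible, and denote their dimensions by
$d_A$ and $d_B$.

A source is \emph{classical} if it is diagonal in a product of local
orthonormal bases, that is, if it has no discord on either side. Only the
diagonal entries of the POVMs then matter, and the basis labels act as
private signals. The NE of classical sources are thus the correlated
equilibria of the Bayesian game in strategic form \cite{Forges,Auletta}. A
source is \emph{separable} if it is a mixture of product states.

We say that $\rho$ \emph{outperforms} a class of sources if there is a
game, and an NE of that game with source $\rho$, whose welfare exceeds by a
fixed positive margin the welfare of every NE with every source in the
class.

For comparison, the embedded game of Ref.~\cite{CIA} has outcomes
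$a,b\in\{0,1\}$, directions $i,j\in\{1,2\}$ and probabilities
\[
\tfrac14\left[1+\cos\gamma\,\big((-1)^{a+i+1}+(-1)^{b+j+1}\big)
+(-1)^{a+b+i+j}\right].
\]
The same probabilities arise if the detectors share a bit $\lambda$ with
$\Pr(\lambda=0)=\cos^2(\gamma/2)$ and output $a=\lambda+i+1$ and
$b=\lambda+j+1$ modulo 2. The NE of that game therefore do not distinguish
the state (\ref{psi}) from a classical source.

\subsection*{Least-squares estimates}

The formalism of this subsection goes back to Personick \cite{Personick};
see also Ref.~\cite{Tsang}. Write $X\circ Y=(XY+YX)/2$. On Alice's
Hermitian operators we use the inner product
$\langle O,O'\rangle_A=\Tr[\rho_A(O\circ O')]$, with norm
$\|O\|_A=\|O\rho_A^{1/2}\|_2$, and we do likewise for Bob. Here
$\|\cdot\|_2$ is the Hilbert-Schmidt norm, while $\|\cdot\|$ will be the
operator norm. For an observable $B$ of Bob, put
\begin{equation}
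X[B]=\Tr_B[\rho\,(1\otimes B)].
\end{equation}
Alice's \emph{estimate} of $B$ is the unique Hermitian solution
$L=\mathcal{E}_A(B)$ of $\rho_A\circ L=X[B]$. Bob's estimate
$\mathcal{E}_B$ is defined symmetrically. Both maps are linear and send $1$
to $1$. The definition and the Cauchy-Schwarz inequality give
\begin{gather}
\Tr[\rho\,(O\otimes B)]=\langle O,\mathcal{E}_A(B)\rangle_A
=\langle\mathcal{E}_B(O),B\rangle_B,\label{adjoint}\\
|\Tr[\rho\,(O\otimes B)]|\le\|O\|_A\,\|B\|_B.\label{CS}
\end{gather}
If $\phi$ is an eigenvector of $L$ with eigenvalue $l$, then
$l\langle\phi|\rho_A|\phi\rangle=\langle\phi|X[B]|\phi\rangle$. Since
$-\|B\|\rho_A\le X[B]\le\|B\|\rho_A$, it follows that
\begin{equation}
\|\mathcal{E}_A(B)\|\le\|B\|,\qquad\text{and similarly}\qquad
\|\mathcal{E}_B(O)\|\le\|O\|.\label{contraction}
\end{equation}

By Eq.~(\ref{adjoint}) the two maps are adjoint to each other. Their
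singular value decomposition, which is of the kind used for quantum maximal
correlation \cite{Beigi}, gives orthonormal families $O_0,\dots,O_n$ and
$Q_0,\dots,Q_n$ with $O_0=1$, $Q_0=1$, $\mu_0=1$ and
\begin{equation}
\mathcal{E}_A(Q_k)=\mu_kO_k,\qquad\mathcal{E}_B(O_k)=\mu_kQ_k,\qquad
0<\mu_k\le1.\label{svd}
\end{equation}
In particular $\Tr[\rho\,(O_k\otimes Q_l)]=\mu_k\delta_{kl}$. The number
$n+1$ is the rank of the map $B\mapsto X[B]$, known as the operator Schmidt
rank of $\rho$. We call it \emph{full} if $n+1=d_A^2=d_B^2$.

\section*{Results}

We first calculate the best reply of a player who is paid to forecast. When
actions are real numbers, define the mean reports
$\hat A_i=\sum_a aA_{a|i}$ and $\hat B_j=\sum_b bB_{b|j}$. Given real
constants $\tau$ and $\tau_j$, we say that a type of Alice
\emph{forecasts} $T=\tau+\sum_j\tau_j\hat B_j$ if her payoff is
\begin{equation}
2a\,(\tau+|J|\tau_jb)-a^2.\label{score}
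\end{equation}
This payoff depends only on types and actions. Put $L=\mathcal{E}_A(T)$.
Her expected payoff from a POVM $\{A_a\}$ is
\begin{equation}
\sum_a\Tr[A_a(2a\,\rho_A\circ L-a^2\rho_A)]=\|L\|_A^2-\ell,\qquad
\ell=\sum_a\|A_a^{1/2}(L-a)\rho_A^{1/2}\|_2^2.\label{loss}
\end{equation}

We have $\ell=0$ exactly when each $A_a$ is supported in the kernel of
$L-a$. Hence, \emph{if every eigenvalue of $L$ is an available action, her
unique best reply is to measure $L$ and report the outcome.}

Suppose instead that every eigenvalue of $L$ is within $\eta$ of an
available action. Measuring $L$ and rounding gives $\ell\le\eta^2$, so every
best reply has $\ell\le\eta^2$. Introduce the isometry
$V=\sum_aA_a^{1/2}\otimes|a\rangle$ and the operator
$Z=\sum_aa\,1\otimes|a\rangle\langle a|$. Then
\[
\ell=\|(VL-ZV)\rho_A^{1/2}\|_2^2,\qquad V^\dagger ZV=\hat A,\qquad
\|ZV\rho_A^{1/2}\|_2^2=\E[a^2].
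\]
Multiplying by $V^\dagger$, and separately using the triangle inequality,
we find that every best reply satisfies
\begin{equation}
\|\hat A-L\|_A\le\eta,\qquad
\Big|\sqrt{\E[a^2]}-\|L\|_A\Big|\le\eta.\label{reply}
\end{equation}
The same statements hold for Bob.

\subsection*{Turning marginal statistics into welfare}

Call $F=\E[h_A(i,a)]+\E[h_B(j,b)]$ a \emph{marginal statistic}. Suppose that
in some game $\rho$ has an NE with $F=F_0$, while every NE with a source in
a given class has $F\le F_0-\Delta$, where $\Delta>0$. Replace the payoffs
by
\begin{equation}
\tilde G=G+Mh_B(j,b),\qquad\tilde H=H+Mh_A(i,a).\label{bonus}
\end{equation}
Neither player's measurement affects the distribution of the other's
action. The best replies, and hence the NE, are therefore unchanged for
every source. The welfare increases by $MF$, so the NE of $\rho$ is ahead
of all its rivals by at least $M\Delta-2\max|G+H|$. This is positive for
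large $M$. To show that $\rho$ outperforms a class, it is thus enough to
find a separating marginal statistic.

\subsection*{Outperforming classical sources}

With a classical signal, the offer of a second bet cannot make Alice refuse
a first bet that she strictly wants. We show that with any non-classical
state it can.

Let $\rho$ be non-classical. Suppose the operators $X[B]$ had a common
eigenbasis, and their counterparts on Bob's side had one too. Then $\rho$
would commute with the projectors of both bases and would be classical. So,
exchanging the players if necessary, the $X[B]$ do not all commute.
Observables with outcomes $\pm1$ span the Hermitian operators, so there are
two of them, $B_1$ and $B_2$, for which $X_1=X[B_1]$ and $X_2=X[B_2]$ do
not commute.

Call a real number $s$ \emph{regular} for $k$ if $X_k-s\rho_A$ is
invertible. All but finitely many $s$ are regular. For such $s$, let
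$P_k(s)$ project onto the positive eigenspaces of $X_k-s\rho_A$. This is
the Helstrom test \cite{Helstrom}, the unique maximizer of
$\Tr[E(X_k-s\rho_A)]$ over $0\le E\le1$.

We claim that the projectors $P_k(s)$, as $k$ and $s$ vary, do not all
commute. Suppose that they do. Distinct commuting projectors are at
distance 1, and $P_k$ is continuous at regular $s$, so $P_k$ is locally
constant. Then $P_k(s)$ commutes with $X_k-s'\rho_A$ for all $s'$ near $s$,
and so with both $X_k$ and $\rho_A$. Consequently it commutes with
$K_k=\rho_A^{-1/2}X_k\rho_A^{-1/2}$, and $K_k-s$ is positive definite on
its range and negative definite on its kernel. Thus $P_k(s)$ is the
spectral projector of $K_k$ for the interval $(s,\infty)$. It follows that
$K_1$, $K_2$ and $\rho_A$ commute with one another. Then so do
$X_1=\rho_AK_1$ and $X_2=\rho_AK_2$, which is a contradiction.

After relabeling, and now allowing $B_1=B_2$, we can therefore fix regular
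$s_0$ and $t$ such that $P_1(s_0)$ and $P_2(t)$ do not commute. Define
\begin{align*}
f_1(s)&=\max_{0\le E\le1}\Tr[E(X_1-s\rho_A)],\qquad
f_2=\max_{0\le E\le1}\Tr[E(X_2-t\rho_A)],\\
f_{12}(s)&=\max\sum_{a_1,a_2\in\{0,1\}}
\Tr\big[E_{a_1a_2}\big(a_1(X_1-s\rho_A)+a_2(X_2-t\rho_A)\big)\big],
\end{align*}
where the last maximum is over four-outcome POVMs. These are the values of
a bet on $B_1$ at price $s$, of a bet on $B_2$ at price $t$, and of both
bets offered together.

The difference $D(s)=f_1(s)+f_2-f_{12}(s)$ is nonnegative, and it vanishes
for $s\ge1$ because $X_1\le\rho_A$. If $D(s_0)$ were zero, an optimal POVM
would satisfy
\[
E_{10}+E_{11}=P_1(s_0),\qquad E_{01}+E_{11}=P_2(t).
\]
Each $E_{a_1a_2}$ would be supported in the range or the kernel of
$P_1(s_0)$, and $P_2(t)$ would commute with $P_1(s_0)$. Hence $D(s_0)>0$.

The functions $f_1$ and $f_{12}$ are convex and Lipschitz. Since
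$\int_{s_0}^1D'(s)\,ds<0$, there is a price $s$ at which both are
differentiable and $-f_1'(s)>-f_{12}'(s)$. If an optimal measurement
accepts the first bet with probability $q$, then $-q$ is a subgradient of
the corresponding value function. Also, the subgradients of $f_1$ at $s'$
tend to $f_1'(s)$ as $s'\to s$. We can therefore choose $s'>s$ such that
\begin{equation}
q_1>q_{12},\label{reversal}
\end{equation}
where $q_1$ is the optimal probability of accepting the first bet offered
alone at the higher price $s'$, and $q_{12}$ is that of accepting it at the
lower price $s$ when both bets are offered.

Now give Bob the types $j=1,2$, the actions $b=\pm1$ and the payoff $H=0$.
Give Alice two types, with $a,a_1,a_2\in\{0,1\}$ and payoffs
\begin{equation}
G_{\rm single}=a\,(2b\,\delta_{j1}-s'),\qquad
G_{\rm double}=a_1(2b\,\delta_{j1}-s)+a_2(2b\,\delta_{j2}-t).
\end{equation}
Consider the marginal statistic
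\begin{equation}
F=\Pr(a=1\,|\,{\rm single})-\Pr(a_1=1\,|\,{\rm double}).
\end{equation}
With the source $\rho$, let Bob measure $B_j$ and let Alice reply
optimally. This is an NE, and $F>0$ by Eq.~(\ref{reversal}).

With a classical source and any strategy of Bob, let $z$ be the expectation
of $2b\,\delta_{j1}$ given Alice's signal. It is the same for both of her
types. The single type accepts only if $z\ge s'$. In that case $z>s$, and
the double type must choose $a_1=1$. So $F\le0$ in every classical NE, and
Eq.~(\ref{bonus}) applies. Since no member of a class can outperform that
class, we have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{A bipartite state outperforms all
classical sources if and only if it is not diagonal in a product basis. Two
types per player suffice, with at most four actions for one player and two
for the other.}

\subsection*{Outperforming separable sources}

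A state $\rho$ is entangled exactly when it has a witness, that is, a
Hermitian $W$ with $\Tr[W\rho]<0$ and $\Tr[W(\alpha\otimes\beta)]\ge0$ for
all states $\alpha,\beta$ \cite{Horodecki}. In this subsection we assume
that $\rho$ has a witness of the form
\begin{equation}
W=\sum_{k,l=0}^nc_{kl}\,O_k\otimes Q_l,\label{witness}
\end{equation}
with $O_k$ and $Q_l$ as in Eq.~(\ref{svd}). The next subsection shows when
this holds. Adding a small multiple of the identity, we may suppose that
$W$ is strictly positive on product states. Put
\[
g=-\Tr[W\rho]=-\sum_kc_{kk}\mu_k>0,\qquad
R=\max_k\frac{\|Q_k\|}{\mu_k},\qquad R'=\frac{R}{\min_k\mu_k}.
\]
Then $1\le R\le R'$, and Eqs.~(\ref{contraction}) and (\ref{svd}) give
$\|O_k\|\le R$ and $\|Q_k\|\le R'$. For $u\in\mathbb{R}^{n+1}$ we write
$u\cdot O=\sum_ku_kO_k$ and $|u|_1=\sum_k|u_k|$. The unit vectors are
$e_0,\dots,e_n$, and $z_-=\max(-z,0)$.

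\subsubsection*{A finite form of the witness}

Let $\mathcal{B}$ be the set of pairs $x,y\in\mathbb{R}^{n+1}$ with
$x_0=y_0=1$, $|x_k|\le R$ and $|y_l|\le R'$, and let
$w(x,y)=\sum c_{kl}x_ky_l$. Suppose that $(x,y)\in\mathcal{B}$ and
$w(x,y)\le0$. Then either $x$ is not of the form $x_k=\Tr[\alpha O_k]$ for
a state $\alpha$, or $y$ is not of the form $y_l=\Tr[\beta Q_l]$. The
vectors of these two forms make up compact convex sets. By hyperplane
separation, there is either a $u$ with $u\cdot O\ge0$ and $u\cdot x<0$, or
a $v$ with $v\cdot Q\ge0$ and $v\cdot y<0$.

The conditions $u\cdot x<0$ and $v\cdot y<0$ are open, and the set where
$w\le0$ is compact. So finitely many such vectors, forming sets
$\mathcal{U}_+$ and $\mathcal{V}_+$, suffice for the whole set. The sum of
the corresponding negative parts has a positive lower bound there. Hence,
for some constant $C$,
\begin{equation}
w(x,y)+C\sum_{u\in\mathcal{U}_+}(u\cdot x)_-
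+C\sum_{v\in\mathcal{V}_+}(v\cdot y)_-\ \ge\ 0
\qquad\text{on }\mathcal{B}.\label{finite}
\end{equation}
We now fix $\eta>0$ so small that
\begin{equation}
\eta\Big[3R'\sum_{k,l}|c_{kl}|
+C\big(|\mathcal{U}_+|+|\mathcal{V}_+|\big)\Big]\le\frac g2.\label{eta}
\end{equation}

\subsubsection*{The game}

By a \emph{grid} in an interval we mean a finite subset that comes within
$\eta$ of every point of the interval. There are three kinds of types, and
each is paid as in Eq.~(\ref{score}).
\begin{itemize}
\item Bob has reference types $r_1,\dots,r_n$. Type $r_k$ forecasts
$\hat A_{e_k}/\mu_k$. Its actions are the eigenvalues of $Q_k$.
\item Alice has a type $u$ for each
$u\in\mathcal{U}_+\cup\{e_1,\dots,e_n\}$. It forecasts
$u_0+\sum_{k\ge1}u_k\hat B_{r_k}/\mu_k$. Its actions form a grid in
$[-R|u|_1,R|u|_1]$ that includes the eigenvalues of $u\cdot O$.
\item Bob also has a type $v$ for each
$v\in\mathcal{V}_+\cup\{e_k\pm e_l:0\le k,l\le n\}$. It forecasts
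$v_0+\sum_{k\ge1}v_k\hat A_{e_k}/\mu_k$. Its actions form a grid in
$[-R'|v|_1,R'|v|_1]$ that includes the eigenvalues of $v\cdot Q$.
\end{itemize}
Writing $m(v)=\E[b^2|v]$, we define the marginal statistic
\begin{equation}
\mathcal{I}=\frac14\sum_{k,l}c_{kl}\mu_k\big[m(e_k+e_l)-m(e_k-e_l)\big]
+C\sum_{u\in\mathcal{U}_+}\E[a_-|u]
+C\sum_{v\in\mathcal{V}_+}\E[b_-|v].\label{stat}
\end{equation}

With the source $\rho$, let types $r_k$, $u$ and $v$ measure $Q_k$,
$u\cdot O$ and $v\cdot Q$, respectively. By Eq.~(\ref{svd}), each type is
then measuring its estimate of the quantity that it forecasts. By
Eq.~(\ref{loss}) this is an NE in which every best reply is unique. Types
in $\mathcal{U}_+$ and $\mathcal{V}_+$ never report negative numbers, and
$m(v)=\sum_kv_k^2$ by orthonormality. Therefore
\begin{equation}
\mathcal{I}=\sum_kc_{kk}\mu_k=-g.\label{honest}
\end{equation}

\subsubsection*{The bound for separable sources}

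Take any NE with a source
$\rho'=\sum_\lambda p_\lambda\,\alpha_\lambda\otimes\beta_\lambda$ of any
dimension. In this derivation all estimates, inner products and mean
reports refer to $\rho'$ and this NE. Define $O_0'=1$, $Q_0'=1$ and
\begin{equation}
O_k'=\mathcal{E}_A(\hat B_{r_k})/\mu_k,\qquad
Q_k'=\mathcal{E}_B(\hat A_{e_k})/\mu_k\qquad(k\ge1).
\end{equation}
The action sets force $\|\hat B_{r_k}\|\le\|Q_k\|$ and
$\|\hat A_{e_k}\|\le R$. By Eq.~(\ref{contraction}) we get $\|O_k'\|\le R$
and $\|Q_k'\|\le R'$. By linearity, the estimates of types $u$ and $v$ are
$u\cdot O'$ and $v\cdot Q'$. Their spectra lie in the intervals covered by
the grids, so Eq.~(\ref{reply}) applies to all these types.

For each $\lambda$, the vectors
$x_k(\lambda)=\Tr[\alpha_\lambda O_k']$ and
$y_l(\lambda)=\Tr[\beta_\lambda Q_l']$ form a point of $\mathcal{B}$.
Averaging Eq.~(\ref{finite}) over $\lambda$ gives
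\begin{equation}
\sum_{k,l}c_{kl}\Tr[\rho'(O_k'\otimes Q_l')]
+C\sum_\lambda p_\lambda\Big[\sum_{u\in\mathcal{U}_+}(u\cdot x(\lambda))_-
+\sum_{v\in\mathcal{V}_+}(v\cdot y(\lambda))_-\Big]\ge0.\label{average}
\end{equation}
We compare this with Eq.~(\ref{stat}) term by term. First, by convexity of
$z\mapsto z_-$ and the Cauchy-Schwarz inequality,
\[
(u\cdot x(\lambda))_-\le\sum_aa_-\Tr[\alpha_\lambda A_{a|u}]
+\big(\Tr[\alpha_\lambda(\hat A_u-u\cdot O')^2]\big)^{1/2}.
\]
Averaging over $\lambda$, and using concavity of the square root and
Eq.~(\ref{reply}), we obtain
\begin{equation}
\sum_\lambda p_\lambda(u\cdot x(\lambda))_-\le\E[a_-|u]+\eta.\label{err1}
\end{equation}
The same bound holds for Bob's types $v$.

Second, for $k\ge1$, Eq.~(\ref{adjoint}) gives
$\Tr[\rho'(\hat A_{e_k}\otimes Q_l')]=\mu_k\langle Q_k',Q_l'\rangle_B$.
Since $\|\hat A_{e_k}-O_k'\|_A\le\eta$, Eq.~(\ref{CS}) yields
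\begin{equation}
\big|\Tr[\rho'(O_k'\otimes Q_l')]-\mu_k\langle Q_k',Q_l'\rangle_B\big|
\le R'\eta.\label{err2}
\end{equation}
For $k=0$ the left side is zero.

Third, for $v=e_k\pm e_l$, the numbers $\sqrt{m(v)}$ and
$\|v\cdot Q'\|_B$ are at most $2R'$ and differ by at most $\eta$. Their
squares differ by at most $4R'\eta$, so the polarization identity gives
\begin{equation}
\Big|\tfrac14\big[m(e_k+e_l)-m(e_k-e_l)\big]
-\langle Q_k',Q_l'\rangle_B\Big|\le2R'\eta.\label{err3}
\end{equation}

Inserting Eqs.~(\ref{err1})--(\ref{err3}) into Eq.~(\ref{average}), and
using $\mu_k\le1$ and Eq.~(\ref{eta}), we conclude that
\begin{equation}
\mathcal{I}\ge-g/2\quad\text{in every NE with a separable source.}
\end{equation}
Comparing this with Eq.~(\ref{honest}), and applying Eq.~(\ref{bonus}) with
$F=-\mathcal{I}$, we see that $\rho$ outperforms all separable sources.

\subsection*{Finding the states that qualify}

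If the operator Schmidt rank is full, the $O_k$ and the $Q_l$ are bases of
the local Hermitian operators. Every witness then has the form
(\ref{witness}).

An entangled two-qubit state always has full operator Schmidt rank. This is
known \cite{Cariello}, and the argument is short. Both reduced states have
rank two, since otherwise $\rho$ is a product. If the operator Schmidt rank
were at most three, the operators $\rho_A^{-1/2}X[B]\rho_A^{-1/2}$ would
span a space of dimension at most three that contains $1$. After a rotation
of the Bloch sphere they would all be real symmetric matrices. An
invertible local filter would thus take $\rho$ to a state equal to its own
partial transpose. A two-qubit state with positive partial transpose is
separable \cite{Horodecki}, so $\rho$ would be separable too.

Finally, let $\rho$ be any entangled state, and embed both local spaces in
$\mathbb{C}^d$ with $d=\max(d_A,d_B)$. Operator Schmidt rank $d^2$ means
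that the determinant of the map $B\mapsto X[B]$ is nonzero. This
determinant is a polynomial in the state, and it is nonzero at a maximally
entangled state. The separable states have nonempty interior, so it is
also nonzero at some separable state $\omega$. Along the line
$(1-\epsilon)\rho+\epsilon\omega$ it therefore has only finitely many
zeros. As the separable states form a closed set, the mixture is entangled
and has full operator Schmidt rank for all sufficiently small $\epsilon>0$.
We have proved the following.

\medskip\noindent\textbf{Result 2.} \emph{Every state with a witness of the
form (\ref{witness}) outperforms all separable sources, at an NE in which
every best reply is unique. In particular:}
\begin{enumerate}
\item[(a)] \emph{A two-qubit state outperforms all separable sources if and
only if it is entangled.}
\item[(b)] \emph{The same equivalence holds for every state of full
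operator Schmidt rank.}
\item[(c)] \emph{For every entangled state $\rho$ there is a separable
state $\omega$ such that $(1-\epsilon)\rho+\epsilon\omega$ outperforms all
separable sources for all sufficiently small $\epsilon>0$.}
\end{enumerate}

Separable noise preserves positivity of the partial transpose, so the
states covered include bound entangled ones.

\subsection*{Examples}

We apply these methods to the state (\ref{psi}) mixed with white noise,
\[
\rho(\gamma,p)=p\,|\psi_\gamma\rangle\langle\psi_\gamma|+\frac{1-p}{4},
\qquad0<\gamma\le\frac\pi2,\quad0<p\le1.
\]
With $\kappa=p\cos\gamma$ and $\nu=p\sin\gamma$, this is
\begin{equation}
\rho(\gamma,p)=\tfrac14\big[1+\kappa(\sigma_z\otimes1+1\otimes\sigma_z)
+p\,\sigma_z\otimes\sigma_z
+\nu(\sigma_x\otimes\sigma_x-\sigma_y\otimes\sigma_y)\big].\label{family}
\end{equation}
The only eigenvalue of the partial transpose that can be negative is
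$(1-p)/4-\nu/2$. So the state is entangled, and Result 2 applies, exactly
when $p(1+2\sin\gamma)>1$.

\subsubsection*{A dilemma of cooperation}

This example works for all $\gamma,p>0$, whether or not the state is
entangled. From Eq.~(\ref{family}) we have $\rho_A=(1+\kappa\sigma_z)/2$,
$X[\sigma_x]=\nu\sigma_x/2$ and
$X[\sigma_z-\kappa]=(p-\kappa^2)\sigma_z/2$. Hence
\begin{equation}
\mathcal{E}_A(\sigma_x/\nu)=\sigma_x,\qquad
\mathcal{E}_A\big(\kappa+\chi(\sigma_z-\kappa)\big)=\sigma_z,\qquad
\chi=\frac{1-\kappa^2}{p-\kappa^2}.\label{qubit}
\end{equation}

Let $N\ge4$ be even, and put $\delta=1/N^2$ and $\theta_i=\pi i/N$. Each
player has the types $0,\dots,N-1$ and the six actions $\pm1$,
$\pm(1-\delta)$ and $\pm(1+\delta)$. Alice's type $i$ forecasts
\[
\cos\theta_i\,\big[\kappa+\chi(\hat B_0-\kappa)\big]
+\sin\theta_i\,\hat B_{N/2}/\nu.
\]
Let $S$ be her forecasting payoff (\ref{score}), mapped into $[0,1]$ by an
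increasing affine function. Her actual payoff is
\begin{equation}
G=\Big(1-\frac1N\Big)\mathbf{1}[\,|b|=1\,]+\frac SN,
\end{equation}
and Bob's is defined symmetrically. A report of $\pm1$ plays the part of
cooperation in Prisoners' Dilemma: it is worth a great deal to the
opponent, while the player's own choice is governed by a small private
stake.

With the source $\rho(\gamma,p)$, let type $i$ of either player measure
$\cos\theta_i\,\sigma_z+\sin\theta_i\,\sigma_x$. By Eqs.~(\ref{loss}) and
(\ref{qubit}), these are unique best replies to each other. Both players
always report $\pm1$, and each earns at least $1-1/N$.

Now take any NE with a classical source. Given Alice's signal, the
conditional mean of the quantity that type $i$ forecasts is
$z\cdot(\cos\theta_i,\sin\theta_i)$, where $z\in\mathbb{R}^2$ does not
depend on $i$. She reports an action nearest to this number. She can
therefore report $\pm1$ only if the number is within $\delta/2$ of $\pm1$.

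Suppose that this happened for three types with the same signal. Then three
distinct vertices $\zeta$ of a regular $2N$-gon inscribed in the unit
circle would satisfy $|z\cdot\zeta-1|\le\delta/2$. This forces
$|z|\ge1/2$, so their triangle would lie in a strip of width at most
$2\delta=2/N^2$. The least width of a triangle is its shortest altitude.
For a triangle inscribed in the unit circle, each altitude is half the
product of the two adjacent sides. Here that is at least
$2\sin^2(\pi/2N)>2/N^2$, a contradiction.

So, for each signal, at most two of Alice's $N$ types cooperate, and the
same holds for Bob. Each player earns at most $2/N+1/N$.

\medskip\noindent\textbf{Result 3.} \emph{For all $0<\gamma\le\pi/2$,
$0<p\le1$ and even $N\ge4$, there is a symmetric game with $N$ types, six
actions and payoffs in $[0,1]$ with the following property. The source
$\rho(\gamma,p)$ has an NE that pays each player at least $1-1/N$, while
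every classical correlated equilibrium pays each player at most $3/N$.}

\subsubsection*{Werner states}

The state $\rho(\pi/2,p)$ is a Werner state \cite{Werner} up to a local
unitary. It is entangled for $p>1/3$. For $p\le5/12$, Barrett's model
\cite{Barrett} reproduces the statistics of all local POVMs with local
hidden variables.

The game of Result 2 can be given explicitly. We have
$(O_1,O_2,O_3)=(\sigma_x,\sigma_y,\sigma_z)$,
$(Q_1,Q_2,Q_3)=(\sigma_x,-\sigma_y,\sigma_z)$ and
$\mu_1=\mu_2=\mu_3=p$, so that $R=1/p$ and $R'=1/p^2$. For $p>1/3$, choose
an angle $0<\vartheta<\pi/2$ with $\sec^2\vartheta<3p$. Choose also a
finite set $\mathcal{N}$ of unit vectors in $\mathbb{R}^3$ that comes
within the angle $\vartheta$ of every direction. Take
\[
W=\sec^2\vartheta-\sum_{k=1}^3O_k\otimes Q_k,\qquad
\mathcal{U}_+=\mathcal{V}_+=\{(1,-\mathbf{n}):\mathbf{n}\in\mathcal{N}\}.
\]
For $\mathbf{x}\in\mathbb{R}^3$ put
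$\varphi(\mathbf{x})=\sum_{\mathbf{n}}(1-\mathbf{n}\cdot\mathbf{x})_-$.
Then $|\mathbf{x}|\le(1+\varphi(\mathbf{x}))\sec\vartheta$. On
$\mathcal{B}$ we also have $|\mathbf{y}|\le\sqrt3/p^2$, and so
\[
\mathbf{x}\cdot\mathbf{y}
\le\sec\vartheta\,(1+\varphi(\mathbf{x}))\,|\mathbf{y}|
\le\sec^2\vartheta\,(1+\varphi(\mathbf{y}))
+\frac{\sqrt3\sec\vartheta}{p^2}\,\varphi(\mathbf{x}).
\]
This is Eq.~(\ref{finite}) with $C=\sqrt3\sec^2\vartheta/p^2$, and the gap
is $g=3p-\sec^2\vartheta$. For $1/3<p\le5/12$ we thus obtain a game in
which a state that violates no Bell inequality outperforms every separable
source. The equilibrium needs only spin measurements along fixed
directions.

\section*{Discussion}

For two qubits, the equilibria of EPR games distinguish exactly between
classical, non-classical separable, and entangled sources. A state
outperforms all classical sources precisely when it is non-classical, and
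all separable sources precisely when it is entangled. The first statement
holds in every finite dimension. The second holds in every finite dimension
if the source may first be modified by local operations and shared
randomness, since these can add the noise in Result 2(c) and cannot create
entanglement.

There is no conflict with local hidden variable models. Such a model may
reproduce the statistics of the equilibrium. But if its variables are given
to the players, one of them learns enough to deviate profitably. This is
the mechanism identified by Wang, Scarpa and Winter \cite{WSW}. Result 1
shows that it is available for every non-classical state, with no
underlying Bell violation, and Result 2 shows that it can exclude separable
quantum sources as well as classical ones.

Our results have some limits. The games are tailored to the state, and in
Results 1 and 2 the margin may be small relative to the range of payoffs.
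In the game of Result 1, one player is indifferent among his measurements,
although this is not so in Results 2 and 3. We have not determined whether
the noise in Result 2(c) can be omitted for an entangled state that has no
witness of the form (\ref{witness}).

Result 2 can be compared with other ways of revealing entanglement that
escapes Bell tests. Buscemi's games \cite{Buscemi}, used recently by Xu
\cite{Xu} in a study of Nash equilibria, require trusted quantum questions.
The protocol of Bowles et al.\ \cite{Bowles} requires additional entangled
pairs. Closest in method are the noncontextuality tests of Pl\'avala and
G\"uhne \cite{Plavala} and Zhang et al.\ \cite{Zhang}, which detect
entanglement given suitable linear identities among the local procedures.
The idea that such identities make a witness usable belongs to that work.
What is new here is that the identities follow from the players' own
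incentives, through Eq.~(\ref{reply}). The questions remain classical, no
further entanglement is supplied, and the only assumption about the
measurements is that they form a Nash equilibrium.

\end{document}
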